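\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linktocpage=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sI}{\mathsf I}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}

\begin{document}
\title[Minimizers of large volume on $\HH^n$]{Minimizers of large volume for a nonlocal isoperimetric problem on $\HH^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sum of the perimeter and $\gamma$ times the Riesz energy with kernel $d^{-\alpha}$, $0<\alpha<n$, among subsets of $\HH^n$ of given volume. Li and Yang proved that there are no minimizers of large volume if $\alpha<2$. We extend this to $\alpha<2+\eps_n$ for every $\gamma>0$, and to all $\alpha<n$ when $n\ge4$ and $\gamma$ is small. We also show that the statement for the whole range of parameters is false: in $\HH^3$, if $2.98\le\alpha<3$ and $\gamma$ is small, a minimizer exists for every sufficiently large volume.
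\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Fix $n\ge2$, $\alpha\in(0,n)$ and $\gamma>0$. To a measurable set $F\subset\HH^n$ we assign the energy
\[
\mathcal E(F)=P(F)+\gamma NL_\alpha(F),\qquad NL_\alpha(F)=\int_F\int_F\frac{dV(y)\,dV(y')}{d(y,y')^{\alpha}},
\]
where $P$, $d$ and $dV$ are the hyperbolic perimeter, distance and volume. We ask for which $m$ the infimum
\begin{equation}\label{prob}
\inf\{\mathcal E(F):|F|=m\}
\end{equation}
is attained.

In $\R^3$ with $\alpha=1$ this is Gamow's liquid drop model. In $\R^n$, balls are the minimizers for small $m$ \cite{KM,FFMMM}, and it is conjectured that for every $\alpha\in(0,n)$ no minimizer exists for large $m$. Nonexistence was proved by Kn\"upfer and Muratov \cite{KM} for $\alpha<2$ (see also \cite{LO,FKN}) and by Frank and Nam \cite{FN} for $\alpha=2$. Chodosh and Gianocca \cite{CG} recently found the exact threshold for $n=3$, $\alpha=1$. The range $\alpha>2$ remains open; see Mazzoleni, Pratelli and Ruffini \cite{MPR}. Other kernels can behave differently: see \cite{BMP} for nonspherical minimizers and \cite{CDR} for existence at all volumes.

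The problem on $\HH^n$ was introduced by Li and Yang \cite{LY}. They proved that geodesic balls are the unique minimizers for small $m$, and that there is no minimizer for large $m$ if $\alpha<2$. This covers all exponents when $n=2$. For $n\ge3$ they left $\alpha\ge2$ open, and singled out the case $\alpha=2$. Our first result includes this case and goes beyond it.

\begin{thm}\label{A}
For every $n\ge3$ there is $\eps_n\in(0,1)$ such that, for all $0<\alpha<2+\eps_n$ and all $\gamma>0$, problem \eqref{prob} has no minimizer when $m$ is sufficiently large.
\end{thm}

Since $\HH^n$ has no dilations, $\gamma$ cannot be scaled away. For small $\gamma$ and $n\ge4$ we reach all exponents and find the order of the threshold.

\begin{thm}\label{B}
Let $n\ge4$ and $0<\alpha<n$. There are $\gamma_0,c,C>0$, depending on $n$ and locally uniformly on $\alpha$, with the following property. If $\gamma\le\gamma_0$ and $m_\gamma=(\gamma^{-1}|\log\gamma|^\alpha)^{\frac{n-1}{n+1}}$, then \eqref{prob} has a minimizer for $m\le c\,m_\gamma$ and has none for $m\ge C m_\gamma$.
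\end{thm}

These results suggest that nonexistence holds for all $n$, $\alpha$ and $\gamma$. Our main result is that it does not.

\begin{thm}\label{C}
Let $n=3$.
\begin{itemize}
\item[(i)] If $2.98\le\alpha<3$ and $\gamma\le\gamma_0(\alpha)$, then \eqref{prob} has a minimizer for every sufficiently large $m$. These minimizers are strictly convex and are not geodesic balls.
\item[(ii)] If $2<\alpha\le\alpha_1<5/2$ and $\gamma\le\gamma_0(\alpha_1)$, then \eqref{prob} has no minimizer when $m$ is sufficiently large.
\end{itemize}
\end{thm}

\begin{rem}
The number $2.98$ is not claimed to be optimal. We do not decide the case $n=3$, $5/2\le\alpha<2.98$, nor the case $\alpha\ge2+\eps_n$ when $\gamma$ is not small. Theorem \ref{C}(i) relies on the curvature and says nothing about $\R^n$.
\end{rem}

The proofs use the excess $P(F)-(n-1)|F|$ in place of the perimeter. For small $\gamma$, a large minimizer must resemble a union of tubes of radius comparable to $\ell\asymp|\log\gamma|$. If $n\ge4$, cutting a tube costs as much excess as a piece of length $O(1)$, while the interaction has range $\ell$, so cutting pays. If $n=3$, a cut costs as much as a piece of length $2\ell$, and the two effects compete. We then reduce the energy to a functional on metric trees, which is a sum of squares plus the constant $2-2/(\alpha-2)$. Near $\alpha=3$ the squares outweigh this constant, and two separate drops can always be joined with a gain.

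Several tools come from earlier work. The map in Lemma \ref{scal} is, up to an isometry, the map $\Phi_\lambda$ of \cite{LY}. Lemma \ref{gen} follows the compactness arguments of \cite{FL,KMN}, and Proposition \ref{apriori} uses Widman's hole-filling trick. The estimate \eqref{path} is the level set argument familiar from the Moser--Trudinger inequality. Lemma \ref{tree}(i) is a form of the known computation of the magnitude of a tree (see \cite{Bo}). The slicing in \S\ref{S7} adapts \cite{FKN,FN}.

The paper is organized as follows. In \S\ref{S2} we introduce the excess, generalized minimizers and the identity on trees. In \S\ref{S3} we prove local bounds for minimizers, and in \S\ref{S4} we deduce Theorem \ref{B}. In \S\ref{S5} we describe minimizers in $\HH^3$ and bound their energy from below. Theorem \ref{C} is proved in \S\ref{S6} and Theorem \ref{A} in \S\ref{S7}.

\section{Preliminaries}\label{S2}
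From now on $n\ge3$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $n$ and, locally uniformly, on $\alpha\in(0,n)$. We write $A\asymp B$ if $cB\le A\le CB$.

\subsection{The excess perimeter}
In the upper half-space model put $s=-\log x_n$. Points are then pairs $(x,s)\in\R^{n-1}\times\R$, and we call $s$ the \emph{level}. The metric is $ds^2+e^{2s}|dx|^2$, and $2\cosh d=2\cosh(s-s')+e^{s+s'}|x-x'|^2$. Hence
\begin{equation}\label{dist}
0\le d\big((x,s),(x',s')\big)-\max\{|s-s'|,\ s+s'+2\log|x-x'|\}\le2.
\end{equation}
Let $v_F(y)=\int_Fd(y,y')^{-\alpha}dV(y')$ and $I(F,G)=\int_Gv_F\,dV$. Comparison with a ball centered at $y$ gives
\begin{equation}\label{bath}
v_F\le CV(\log V)^{-\alpha}\qquad\text{if } |F|\le V\text{ and }V\ge2.
\end{equation}
Define
\[
Q(F)=P(F)-(n-1)|F|,\qquad J(F)=Q(F)+\gamma NL_\alpha(F),\qquad\cJ(m)=\inf_{|F|=m}J(F).
\]
At fixed volume, $J$ and $\mathcal E$ have the same minimizers. The isoperimetric inequality reads $Q(F)\ge q(|F|)$, where
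\[
q(|B_r|)=Q(B_r)=(n-1)|\mathbb S^{n-1}|\int_0^re^{-t}\sinh^{n-2}t\,dt.
\]
The function $q$ is increasing and strictly concave. For $V\le2$ we have $q(V)\asymp V^{\frac{n-1}n}$. For $V\ge2$ we have $q(V)\asymp\log V$ if $n=3$, and $q(V)\asymp V^{\frac{n-3}{n-1}}$ if $n\ge4$.

Let $\nu$ be the outer normal of $F$, and let $r=d(z,\cdot)$ for a point $z$. By the divergence theorem, each of the positive measures
\begin{align*}
Q(F;A)&=\int_{\partial^*F\cap A}(1-\langle\partial_s,\nu\rangle),\\
Q_z(F;A)&=\int_{\partial^*F\cap A}(1-\langle\nabla r,\nu\rangle)+(n-1)\int_{F\cap A}(\coth r-1)
\end{align*}
has total mass $Q(F)$. Also $Q(F\cap B_R(z))=Q_z(F;B_R(z))$ for a.e.\ $R$. We will use the following inequality, which is checked by squaring:
\begin{equation}\label{elem}
\sqrt{a^4t^2+a^2b^2(1-t^2)}-a^2t\le b^2(1-t)\qquad(0<a\le b,\ |t|\le1).
\end{equation}

\subsection{Generalized minimizers}
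\begin{lem}\label{scal}
The function $\cJ$ is nondecreasing, continuous and subadditive, and $\cJ(tm)\le t^2\cJ(m)$ for $t\ge1$.
\end{lem}
\begin{proof}
The map $(x,s)\mapsto(ax,s)$ multiplies volumes by $a^{n-1}$. If $a\ge1$, it does not decrease distances and multiplies $P$ by at most $a^{n-1}$. So it multiplies $J$ by at most $a^{2n-2}$. If $a\le1$, it multiplies $NL_\alpha$ by at most $a^{2n-2-\alpha}\le1$. By \eqref{elem} with $b=1$ and $t=\langle\partial_s,\nu\rangle$, it multiplies $Q$ by at most $a^{n-3}\le1$. This gives monotonicity and the scaling inequality, hence continuity. Subadditivity follows by truncating two sets with large balls and placing them far apart.
\end{proof}

A \emph{generalized minimizer} of volume $m$ is a finite family of sets $E_i$ of positive volume, its \emph{components}, with $\sum|E_i|=m$ and $\sum J(E_i)=\cJ(m)$. A minimizer is a generalized minimizer with one component.

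\begin{lem}\label{gen}
Generalized minimizers exist for every $m>0$. If $E$ is a component of one and $\Lambda\ge2\cJ(m)/m$, then for every finite family of sets $F_j$,
\begin{equation}\label{min}
J(E)\le\sum J(F_j)+\Lambda\Big(|E|-\sum|F_j|\Big)_+.
\end{equation}
In particular $q(|E|)\le\Lambda|E|$.
\end{lem}
\begin{proof}
For $0\le w\le m$, Lemma \ref{scal} gives $\cJ(m-w)\ge(1-w/m)^2\cJ(m)\ge\cJ(m)-\Lambda w$. With subadditivity and monotonicity, this proves \eqref{min} for every $E$ such that
\begin{equation}\label{part}
J(E)+\cJ(m-|E|)=\cJ(m).
\end{equation}
Components satisfy \eqref{part}. The empty family gives $q(|E|)\le\Lambda|E|$, so a set of positive volume satisfying \eqref{part} has volume at least $c(m,\gamma)>0$.

Let $F_k$ be a minimizing sequence. Summing the Sobolev inequality over a cover by unit balls with bounded overlap gives
\[
m\le C\sup_z|F_k\cap B_1(z)|^{1/n}(P(F_k)+m).
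\]
So, after isometries, a subsequence converges locally to a set $E$ with $|E|>0$. Choose $R_k\to\infty$ slowly, with $F_k\cap B_{R_k}\to E$ in $L^1$ and $\mathcal H^{n-1}(F_k\cap\partial B_{R_k})\to0$. Then $J(F_k)\ge J(F_k\cap B_{R_k})+J(F_k\setminus B_{R_k})-o(1)$, and lower semicontinuity gives \eqref{part}. Repeat the argument with the volume $m-|E|$. Every set found in this way satisfies \eqref{part}, so the process stops.
\end{proof}

\subsection{An identity on trees}
For $2<\alpha<3$ put
\[
K(t)=\frac{\alpha-1}2(1+|t|)^{-\alpha},\qquad d\omega(\beta)=\frac{\beta^{\alpha-2}e^{-\beta}}{\Gamma(\alpha-1)}\,d\beta\quad(\beta>0),\qquad\kappa=\frac1{2(\alpha-2)}.
\]
Then $\omega$ is a probability measure, and
\[
K(t)=\int\frac\beta2e^{-\beta|t|}d\omega,\qquad\int_\R K=1,\qquad\int_0^\infty\!\!\int_0^\infty K(t+t')\,dt\,dt'=\int\frac{d\omega}{2\beta}=\kappa .
\]
Let $T$ be a finite metric tree with root $o$ and total length $|T|$. Write $a'\succeq a$ if $a'$ is a descendant of $a$ or equals $a$. The \emph{height} of $a$ is its largest distance to a descendant. For a finite positive measure $\lambda$ on $T$ define $I_T(\lambda)=\iint K(d_T)\,d\lambda\,d\lambda$ and
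\[
f_\beta(a)=\beta\int_{a'\succeq a}e^{-\beta d_T(a,a')}d\lambda(a'),\quad
\xi(a)=\int(f_\beta(a)-1)^2d\omega,\quad
\xi_o=\int\frac{(f_\beta(o)-2)^2}{2\beta}d\omega .
\]

\begin{lem}\label{tree}
\begin{itemize}
\item[(i)] $|T|+I_T(\lambda)-2\lambda(T)=-4\kappa+\xi_o+\int_T\xi$.
\item[(ii)] If $a$ has height $t\le1/4$, then $\xi(a)\ge\frac8{27}(1-2t)^2$. If $o$ has height at most $1/4$, then $\xi_o\ge\frac1{21}$.
\end{itemize}
\end{lem}
\begin{proof}
Integration along the path from $o$ to a point, and along the path from $o$ to the last common ancestor of two points, gives
\[
\lambda(T)=\frac{f_\beta(o)}\beta+\int_Tf_\beta,\qquad\frac\beta2\iint e^{-\beta d_T}d\lambda\,d\lambda=\frac{f_\beta(o)^2}{2\beta}+\int_Tf_\beta^2 .
\]
Completing the squares and integrating in $\omega$ proves (i).

For (ii) let $\psi(\beta)=1-\beta(1+t)/\alpha$. For $0\le t'\le t$,
\[
\int\psi\,\beta e^{-\beta t'}d\omega=(\alpha-1)(1+t')^{-\alpha}\Big(1-\frac{1+t}{1+t'}\Big)\le0 .
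\]
Hence $\int\psi f_\beta(a)\,d\omega\le0$. Moreover $\int\psi\,d\omega=(1-(\alpha-1)t)/\alpha$, and $\psi$ has variance $(\alpha-1)(1+t)^2/\alpha^2$. By Cauchy--Schwarz and $\alpha<3$,
\[
\xi(a)\ge\frac{(\int\psi\,d\omega)^2}{\int\psi^2d\omega}\ge\frac{(1-2t)^2}{3+6t^2}\ge\frac8{27}(1-2t)^2.
\]
For $t=1/4$ we have $\int\psi\,d\omega\ge\frac16$ and $\int\beta\psi^2d\omega=(\alpha-1)(\frac1{16}+\frac{25}{16\alpha})\le\frac76$. Thus $\xi_o\ge2(\int\psi\,d\omega)^2/\int\beta\psi^2d\omega\ge\frac1{21}$.
\end{proof}

\section{Basic properties of minimizers}\label{S3}
Let $E$ be a component of a generalized minimizer of volume $m$, and let $\Lambda\ge2\cJ(m)/m$. Given $z\in\HH^n$, write $B_R=B_R(z)$ and
\[
V(R)=|E\cap B_R|,\qquad W(R)=Q_z(E;B_R)+\gamma\int_{E\cap B_R}v_E .
\]
Then $q(V(R))\le W(R)\le J(E)$. Let $\spt E$ be the support of $\chi_E\,dV$.

\begin{lem}\label{dens}
If $r_0\le C_0$ and $\Lambda r_0\le C_0$, then $V(r_0)\ge c(n,C_0)r_0^n$ for all $z\in\spt E$. The set $\spt E$ is compact and connected.
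\end{lem}
\begin{proof}
Applying \eqref{min} to $E\setminus B_R$ gives $q(V)\le Q(E\cap B_R)\le2V'+\Lambda V$ for a.e.\ $R$. As long as $V\le c\,r_0^n$ with $c$ small, this yields $V'\ge c'V^{\frac{n-1}n}$. The first claim follows, and it implies boundedness. If $\spt E$ were disconnected, $E$ would split into two parts at positive distance, and these would violate \eqref{min}.
\end{proof}

In the rest of this section and in \S\S\ref{S4}--\ref{S6}, $\gamma$ is small, and $\alpha>2$ if $n=3$. We define a large number $\ell$ and two scales $m_0,q_0$ by
\begin{align*}
n\ge4:&\quad m_0=e^\ell,\quad q_0=m_0^{\frac{n-3}{n-1}},\quad\gamma m_0^2\ell^{-\alpha}=q_0;\\
n=3:&\quad\sigma=e^\ell,\quad m_0=\sigma\ell,\quad q_0=\pi\ell,\quad\gamma m_0^2\ell^{-\alpha}=\tfrac{\alpha-1}2q_0 .
\end{align*}
In both cases $q(m_0)\asymp q_0$ and $\log m_0\asymp\ell$. By \eqref{bath}, a ball of volume $m_0$ has $J\le Cq_0$. We assume $m\ge m_0$. By Lemma \ref{scal} we may then take $\Lambda=Cq_0/m_0$. Note that $\gamma+e^{-(n-1)\ell}\le\Lambda$ and $\Lambda\ell^\alpha/\gamma\asymp m_0$.

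\begin{lem}\label{cut}
Put
\[
U(R)=\int_{R-\ell}^Re^{-(n-3)(R-r)}dW(r)+\gamma V(R)+e^{-(n-1)\ell}V'(R-\ell).
\]
For a.e.\ $R>2\ell$,
\begin{equation}\label{cuts}
W(R)\le CU(R)+\Lambda V(R),\qquad\gamma I(E\cap B_R,E\setminus B_R)\le CU(R).
\end{equation}
\end{lem}
\begin{proof}
Let $\phi$ move each point of $\HH^n\setminus B_{R-\ell}$ toward $z$ by the distance $t=(R-r)_+$, and let $G=\phi(E\setminus B_{R-\ell})$. In $B_R$, the map $\phi$ stretches the radial direction by $2$ and the other directions by $a=\sinh(r-t)/\sinh r\le e^{-t}$. By \eqref{elem} with $b=2$, it multiplies the surface part of $Q_z$ by at most $4a^{n-3}$. It multiplies the volume part by $2a^{n-2}e^t\le2e^{-(n-3)t}$. The new inner face contributes at most $2e^{-(n-1)\ell}V'(R-\ell)$.

If $d(\phi y,\phi y')\ge1$, then $d(y,y')\le(1+t)(1+t')\,d(\phi y,\phi y')$. The Jacobian of $\phi$ is at most $2e^{-(n-1)t}$. Hence $v_G(\phi y)\le C+C(1+t)^\alpha v_E(y)$. Since $NL_\alpha(G)\le NL_\alpha(E\setminus B_R)+2\int_{G\cap B_R}v_G$, we obtain
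\[
J(G)\le Q_z(E;\HH^n\setminus B_R)+\gamma NL_\alpha(E\setminus B_R)+CU(R).
\]
Now apply \eqref{min}, first to $G$ alone and then to the pair $G$, $E\cap B_R$.
\end{proof}

\begin{prop}\label{apriori}
We have $\gamma v_E\le C\Lambda$ on $\HH^n$. For every $z$ and every $R\ge1$,
\[
V(R\ell)+P(E;B_{R\ell})\le CR^\alpha m_0,\qquad W(R\ell)\le CR^\alpha q_0 .
\]
\end{prop}
\begin{proof}
By \eqref{cuts}, $W(R)\le C(W(R)-W(R-\ell))+C\Lambda(V(R)+V'(R-\ell))$. Rearranging and averaging over a unit interval gives $\theta\in(0,1)$ such that $W(R)\le\theta W(R+2\ell)+C\Lambda V(R+2\ell)$ for $R\ge\ell$. Since $W$ is bounded,
\begin{equation}\label{hole}
W(R)\le C\Lambda\sum_{j\ge1}\theta^jV(R+2j\ell).
\end{equation}
Let $R_*$ maximize $V(R)R^{-\alpha-1}$ on $[\ell,\infty)$. Then \eqref{hole} gives $W(R_*)\le C\Lambda V(R_*)$. On $B_{R_*}$ we have $v_E\ge2^{-\alpha}\int_E\max(r,R_*)^{-\alpha}$. Therefore
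\[
\gamma\alpha\int_{R_*}^\infty V(t)t^{-\alpha-1}dt=\gamma\int_E\max(r,R_*)^{-\alpha}\le C\Lambda.
\]
By the choice of $R_*$, the integral of $V(t)t^{-\alpha-1}$ over $[\ell,R_*]$ is at most $V(R_*)R_*^{-\alpha}$. It follows that $\gamma\int_E\max(r,\ell)^{-\alpha}\le C\Lambda$. This bounds $V(R\ell)$. Together with \eqref{bath} for $E\cap B_\ell$, it also bounds $v_E(z)$. The bound for $W$ now follows from \eqref{hole}, and $P(E;B_R)\le W(R)+(n-1)V(R)$.
\end{proof}

\section{Nonexistence of minimizers for $n\ge4$}\label{S4}
\begin{proof}[Proof of Theorem \ref{B}]
Note that $m_0\asymp m_\gamma$. Let $E$ be a minimizer with $m\ge m_0$, and let $z\in\spt E$. Since $n\ge4$,
\begin{equation}\label{intU}
\int_{2\ell}^RU\le W(R)+\gamma\int_{2\ell}^RV+\Lambda V(R).
\end{equation}
Suppose $V(R)\le c_1m_0$. If $c_1$ is small, then $\Lambda V$ is a small multiple of $q(V)\le W$ on $[0,R]$. So \eqref{cuts} and \eqref{intU} give $\int_{2\ell}^RW\le CW(R)$. Also $W(2\ell)\ge c$ by Lemma \ref{dens}. Hence $W(R)\ge c\,e^{(R-2\ell)/C}$ as long as $V(R)\le c_1m_0$. Comparing with Proposition \ref{apriori}, we find $R_0=C_1\ell>2\ell$ such that
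\[
|E\cap B_{R_0}(z)|\ge c_1m_0\qquad\text{for all }z\in\spt E .
\]
Suppose that $z,z'\in\spt E$ are at distance $4R_0$. For $R\in[R_0,2R_0]$ we then have
\[
\gamma I(E\cap B_R,E\setminus B_R)\ge\gamma c_1^2m_0^2(6R_0)^{-\alpha}\ge c\,q_0.
\]
Integrate the second inequality in \eqref{cuts} over this interval. By \eqref{intU} and Proposition \ref{apriori} we get $c\,\ell q_0\le Cq_0$, which is false for small $\gamma$. Since $\spt E$ is connected, it lies in $B_{4R_0}(z)$. Thus $m\le Cm_0$.

Now let $m\le c\,m_0$. By \eqref{bath}, $\cJ(m)\le(1+\delta)q(m)$, where $\delta$ is as small as we wish if $c$ and $\gamma$ are small. By Lemma \ref{gen}, the volumes $m_i$ of the components of a generalized minimizer satisfy $q(m_i)/m_i\le4q(m)/m$. Hence $m_i\ge c'm$. If there were two or more components, the strict concavity of $q$ and its power asymptotics at $0$ and $\infty$ would give $\sum q(m_i)\ge(1+c'')q(m)$, with $c''$ independent of $m$ and $\delta$. This is impossible for $\delta<c''$.
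\end{proof}

\section{Structure of minimizers in $\HH^3$}\label{S5}
Let $n=3$ and $2<\alpha<3$, and let $E$ be a component of a generalized minimizer of volume $m\ge m_0$. Then $\Lambda=C/\sigma$, and $q(|E|)\le\Lambda|E|$ gives $|E|\ge c\,m_0$. The symbol $o(1)$ refers to $\gamma\to0$. It is uniform in $m$, in $E$, and in $\alpha\in(2,\alpha_1]$ for any fixed $\alpha_1<3$. Put $\tau=\ell^{3/4}$ and normalize as follows:
\[
\mu=\frac{dV}{m_0},\qquad\sJ=\frac J{\pi\ell},\qquad\sI(F,G)=\frac{\gamma I(F,G)}{\pi\ell}=\frac{\alpha-1}2\int_F\int_G\Big(\frac d\ell\Big)^{-\alpha}d\mu\,d\mu .
\]
Proposition \ref{apriori} says that $\sI(E,G)\le C\mu(G)$ for every set $G$.

\subsection{Convexity}
We use da Silveira's theorem \cite{dS}: a complete noncompact stable surface in $\HH^3$ whose principal curvatures have constant sum $H=2$ is a horosphere.

\begin{lem}\label{convex}
For small $\gamma$, $E$ is a strictly convex body with $C^2$ boundary. After an isometry, $E\subset\{|x|\le1,\ s\ge0\}$ and
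\[
E\cap\{s>\tau\}=\{(x,s):\tau<s<u(x)\}.
\]
Here $u:\R^2\to[\tau,\infty)$ is Lipschitz. On $\{u>\tau\}$ it is a $C^2$ Morse function with finitely many critical points, and $|\nabla u|\le o(1)e^u$.
\end{lem}
\begin{proof}
By \eqref{min} and Proposition \ref{apriori}, $Q(E)\le Q(F)+C_R\Lambda|E\Delta F|$ whenever $E\Delta F$ lies in a ball of radius $R$. The regularity theory of almost minimizers in dimension three \cite[Part III]{Ma} shows that $\partial E$ is a $C^{1,\delta}$ surface, with uniform local estimates. Its mean curvature satisfies $|H-2|\le C\Lambda$, and $H+2\gamma v_E$ is constant. Splitting the kernel at distance $1$ shows that $\gamma v_E$ has H\"older norm $O(\Lambda)$ on unit balls. So Schauder's estimates give uniform local $C^{2,\delta}$ bounds, for some $\delta>0$.

Take any sequence of such sets with $\gamma\to0$, and move a boundary point of each to a fixed point. A subsequence converges in $C^2_{\rm loc}$ to a local minimizer of $P-2|\cdot|$. Each boundary component of the limit is complete and stable, with $H=2$. It is noncompact, since a compact surface has $|H|>2$ at a point farthest from the origin. So it is a horosphere. Consequently the principal curvatures of $\partial E$ are $1+o(1)$. By Hadamard's theorem in the Klein model and the connectedness of $\spt E$, the set $E$ is a strictly convex body. Every limit as above is therefore a horoball. The only ray from a boundary point of a horoball that stays inside it is the normal ray. Hence a chord of $E$ of length at least $\tau$ makes an angle $o(1)$ with the inner normal at its endpoints.

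By Sard's theorem for the two maps that send a point of $\partial E$ to the ends of its normal line, we can choose the point at infinity so that $s|_{\partial E}$ is Morse. Normalize so that $s$ attains its minimum on $\overline E$ at $(0,0)$. The supporting plane at that point is the unit hemisphere, so $|x|\le1$ on $E$. If $y\in\partial E$ has level at least $\tau$, the chord from $y$ to $(0,0)$ has length at least $\tau$ and starts at an angle $O(e^{-\tau})$ to $-\partial_s$. So $\nu(y)$ makes an angle $o(1)$ with $\partial_s$. The remaining claims follow.
\end{proof}

For a set bounded by the graph of a Lipschitz function $\tilde u$ and lying on the side of smaller levels, the density of $Q$ on the graph with respect to $dx$ is
\begin{equation}\label{dir}
\sqrt{e^{4\tilde u}+e^{2\tilde u}|\nabla\tilde u|^2}-e^{2\tilde u}\le\tfrac12|\nabla\tilde u|^2 .
\end{equation}
For $\tilde u=u$, equality holds up to a factor $1-o(1)$.

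\subsection{The tree of level sets}
For $s>\tau$, add to $\{u\ge s\}$ the bounded components of its complement. A \emph{node} of level $s$ is a pair $a=(s,D)$, where $D$ is a component of the resulting set. The root is the pair $(\tau,\{|x|\le1\})$. The descendants of $a$ are the nodes of larger level whose domains lie in $D$. The nodes form a finite metric tree, with length measured by the level. A point $(x,s)\in\overline E$ \emph{belongs} to the node $(s,D)$ with $x\in D$, or to the root if $s\le\tau$.

At regular levels, $D$ is a closed Jordan domain. Put
\[
A(a)=e^{2s}|D|,\qquad h(a)=\tfrac12\log A(a),\qquad p(a)=e^s\mathcal H^1(\partial D),\qquad\mathsf e(a)=\frac1{2\pi}\int_{\partial D}|\nabla u| .
\]
Call $a$ \emph{thick} if $h(a)\ge\ell/2-\tau$. Call $a$ \emph{narrow} if its level is regular and $p(a)\le\sqrt\sigma\,\ell^{1/3}$.

Along a path of increasing level, $h-s$ is nonincreasing. If $a$ has a descendant at distance $1$, then $h(a)\ge0$, because $e^{-u}$ is $1$-Lipschitz and $\pi(1-e^{-1})^2>1$. Between critical levels, the planar isoperimetric inequality and Cauchy--Schwarz give $4\pi|D|\le2\pi\mathsf e\cdot(-\frac d{ds}|D|)$. Thus $\mathsf e\ge(1-h')^{-1}\ge1+h'$. Since $h$ can only jump down,
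\begin{equation}\label{path}
\int_a^{a'}\mathsf e\,ds\ge s(a')+h(a')-s(a)-h(a)\qquad\text{for }a'\succeq a .
\end{equation}
By the coarea formula, $\pi\mathsf e\,ds$ is the Dirichlet energy $\frac12|\nabla u|^2dx$ swept by the curves $\partial D$.

\begin{lem}\label{local}
\begin{itemize}
\item[(i)] Every node of level at least $2\tau$ has a narrow ancestor within distance $\tau$. Every node satisfies $h\le\log(e^s\diam D)\le\ell/2+2\tau$, except that for the first inequality we assume $|D|>0$.
\item[(ii)] The points of $E$ that belong to nodes within distance $R\ell$ of a given node have $\mu$-measure at most $C_R$. Those among them whose node is not thick have measure $o(1)$, for fixed $R$.
\end{itemize}
\end{lem}
\begin{proof}
Let $B$ be a ball of radius $R\ell$. Obtain $z$ from its center by decreasing the level by $(R+1)\ell$. On $B$ we have $|\nabla r-\partial_s|\le Ce^{-\ell}$. The part of $\nabla r$ tangent to $\partial E$ has squared length at most $2(1-\langle\nabla r,\nu\rangle)$. So the coarea formula, Cauchy--Schwarz and Proposition \ref{apriori} give
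\begin{equation}\label{len}
\int\mathcal H^1(\partial E\cap B\cap\{s=t\})\,dt\le C_R\big(\sqrt{q_0m_0}+e^{-\ell}m_0\big)\le C_R\sqrt\sigma\,\ell .
\end{equation}
The diameter bound in (i) is clear for $s\le2\tau$. Suppose it holds for the ancestor of $a$ at distance $\tau$. By \eqref{dist}, the boundary curves of the nodes in between lie in a ball of radius $2\ell$. By \eqref{len}, one of these nodes has $p\le C\sqrt\sigma\,\ell^{1/4}$, so it is narrow. Then $e^s\diam D\le e^\tau\sqrt\sigma\,\ell^{1/3}$ at $a$. Induction proves (i).

By (i) and \eqref{dist}, the points in (ii) and the boundary curves of their nodes lie in a ball of radius $(R+2)\ell$. So the first claim follows from Proposition \ref{apriori}. A node that is not thick has $A\le\sqrt A\,p\le\sqrt\sigma e^{-\tau}p$. By \eqref{len}, such nodes carry volume at most $C_Re^{-\tau}m_0$. The root carries volume at most $\pi e^{2\tau}=o(m_0)$.
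\end{proof}

Let $T'$ be the subtree of nodes that have a thick descendant at distance at least $4\tau$, or any descendant at distance at least $2\ell$. Every node is within $2\ell$ of $T'$, and every thick node is within $4\tau$ of $T'$. Starting from the root, let $b$ be the first node of $T'$ that
\begin{itemize}
\item has a thick descendant within distance $4\tau$, or
\item is a branch point of $T'$, or
\item has level $3\ell$.
\end{itemize}
Such a node exists, since otherwise Lemma \ref{local}(ii) would give $\mu(E)=o(1)$. All thick nodes descend from $b$. Put
\[
\Delta=\big(\ell/2-\log(e^{s(b)}\diam D(b))\big)_+\in[0,\ell/2],\qquad s_o=s(b)+\Delta .
\]
Since their domains lie in $D(b)$, thick nodes have level at least $s_o-\tau$.

Let $T$ be obtained from $T'$ by collapsing all nodes of level at most $s_o$ to one root and dividing lengths by $\ell$. We \emph{assign} each point of $E$ to the image in $T$ of the nearest ancestor in $T'$ of its node. Let $\lambda$ be the image, under this assignment, of the restriction of $\mu$ to points with thick nodes. For two such points,
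\begin{equation}\label{upper}
d/\ell\le1+d_T+o(1).
\end{equation}
Indeed, if the last common ancestor of their nodes has level at least $s_o$, this follows from \eqref{dist} and Lemma \ref{local}(i). Otherwise $2\log|x-x'|\le2\log\diam D(b)=\ell-2s_o$, and \eqref{dist} applies again. By Lemma \ref{local}(ii), a connected set $Y\subset T$ is assigned $\mu$-measure at most $C(|Y|+1)$, and this measure exceeds $\lambda(Y)$ by at most $o(1)(|Y|+1)$.

\subsection{Windows and runs}
The \emph{skeleton} of $T$ is the set of points of height at least $1/4$. Let $N\ge0$ be its number of leaves. It has at most $2N$ edges. The components of its complement are called \emph{side branches}.

Fix $S\ge10$ and a small $\eta>0$. From now on $o(1)$ may depend on them. A \emph{window} is an arc of length $2S+4$ in an edge of the skeleton, parametrized by $[-S-2,S+2]$ in the direction of increasing level. Each subarc is understood to include the side branches attached to it. A window is \emph{good} if its side branches have total length at most $\eta$ and
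\[
|\lambda([t,t'])-(t'-t)|\le\eta\qquad\text{for }-S-1\le t\le t'\le S+1 .
\]

\begin{lem}\label{window}
The integral of $\xi$ over a window that is not good is at least $c(S,\eta)>0$, whatever the tree and the measure are beyond the window.
\end{lem}
\begin{proof}
Take a sequence of windows on which $\int\xi\to0$. By Lemma \ref{tree}(ii), the total length of their side branches tends to $0$. The density of $\omega$ is bounded below on $[1,2]$. So we can choose $\beta\in[1,2]$, depending on the window, with $f_\beta\to1$ in $L^2$ of the arc. On the open arc, $-f_\beta'+\beta f_\beta=\beta\tilde\lambda$. Here $\tilde\lambda$ is obtained by moving the mass on side branches to the attaching points, with weights tending to $1$. Thus $\tilde\lambda$ tends to Lebesgue measure in the sense of distributions. Since it is positive, it converges uniformly on subintervals of $[-S-1,S+1]$. So the windows are eventually good.
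\end{proof}

In a good window $\lambda([0,2\eta])>0$. So the node at the center has a thick descendant within distance $3\eta\ell+4\tau$. By Lemma \ref{local}(i), within $\tau$ of the center there is a narrow node $a$ of the arc with
\begin{equation}\label{cutnode}
h(a)\ge\ell/2-4\eta\ell .
\end{equation}
We fix such a node and call it the \emph{cut} of the window.

Divide each edge of the skeleton into consecutive windows and a shorter remainder. If an edge contains at least two good windows, let $a$ and $a'$ be the cuts of the first and the last of them. The nodes that descend from $a$ but not from $a'$ form a \emph{run}. We use the same letter $M$ for the run, for its trace on $T$, and for the points of $\overline E$ that belong to it. Let $\rho\le2N$ be the number of runs, and put
\[
\cR(M)=\frac{Q(E;M)}{\pi\ell}+\sI(M,M)+2\kappa,\qquad L=\mu(E)-\sum_M\mu(M).
\]
We will not estimate $\cR(M)$, since the runs will be reused unchanged in the competitors. This avoids errors proportional to $m$.

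Removing the runs from $T$ leaves $\rho+1$ subtrees $X$. The arc of length $S$ at either end of a run, with its side branches, is a \emph{stub}. Let $\hat X$ be the union of $X$ and the adjacent stubs. It is rooted at its point of least level and carries the restriction of $\lambda$. Computing $\xi$ in each $\hat X$, define
\[
\Xi=\xi_o+\sum_X\int_X\xi ,
\]
where $\xi_o$ is the root term of the piece that contains the root of $T$.

Each leaf of the skeleton is followed by an arc of length $1/4$ on which the height decreases to $0$. By Lemma \ref{tree}(ii), this arc contributes at least $\frac8{27}\int_0^{1/4}(1-2t)^2dt=\frac7{162}$ to $\Xi$. If $N=0$, then $\xi_o\ge\frac1{21}$. Outside the runs, each edge consists of windows that are not good, together with a length of at most $3(2S+4)$. Hence Lemmas \ref{tree}(ii) and \ref{window} give
\begin{equation}\label{Xi}
\Xi\ge\tfrac7{162}\max(N,1),\qquad\rho\le47\,\Xi,\qquad L+\sum|X|\le C(S,\eta)\,\Xi .
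\end{equation}

\subsection{The lower bound}
\begin{prop}\label{lower}
Let $\eps>0$. If first $S$ is chosen large, then $\eta$ small, and then $\gamma$ small, we have
\begin{equation}\label{LB}
\sJ(E)\ge\sum_M\cR(M)+2L+2-4\kappa+(1-\eps)\Xi .
\end{equation}
If $\rho=0$, then $S$ and $\eta$ may be arbitrary, and the smallness of $\gamma$ is uniform in $\alpha\in(2,\alpha_1]$.
\end{prop}
\begin{proof}
\emph{Step 1: the excess.} We claim that
\begin{equation}\label{step1}
\frac{Q(E)-\sum Q(E;M)}{\pi\ell}\ge(1-o(1))\Big(2+\sum|X|\Big)-5\eta\rho .
\end{equation}
A continuum of diameter $\delta$ in the unit disc has capacity at least $2\pi/\log(C/\delta)$ relative to the disc of radius $2$ (see \cite{Ah}). Apply this to $\partial D(b)$. With $t=\log(C/\diam D(b))$ we get
\begin{equation}\label{stem}
\frac1{2\pi}\int_{\{u<s(b)\}}|\nabla u|^2\ge\frac{(s(b)-\tau)^2}t\ge4(s(b)-\tau-t)\ge2\ell-4\Delta-O(\tau).
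\end{equation}
Extend each leaf $a$ of $T'$ to a descendant $a'$, which is either thick and at distance at least $4\tau$, or at distance $2\ell-1$ with $h(a')\ge0$. In both cases
\[
s(a')+h(a')\ge s(a)+\ell/2+3\tau,\qquad s(a')+h(a')\ge s_o+\ell/2-2\tau
\]
for leaves $a\succeq b$. Consider the part of $T'$ that descends from $b$ and lies outside the runs, together with the extensions of its leaves. Split it into paths of increasing level, each ending at the end of an extension or at the first cut of a run. At the start of each path $h\le\ell/2+2\tau$. By \eqref{path}, $\int\mathsf e$ over a path of the first kind is at least its length in $T'$. By \eqref{cutnode}, the same holds for the $\rho$ paths of the second kind, with a loss of at most $5\eta\ell$ each.

In view of \eqref{dir}, it remains to recover the term $4\Delta$ in \eqref{stem}. If $b$ has a thick descendant within $4\tau$, then $\Delta\le5\tau$. If $s(b)=3\ell$, then $t\le3\ell+C$, and the second expression in \eqref{stem} already exceeds $2\ell$. Otherwise $b$ is a branch point, and at least two paths start at $b$. We may assume $\Delta>0$, so that $h(b)\le\ell/2-\Delta$ and $s(b)+h(b)\le s_o+\ell/2-2\Delta$. Then \eqref{path} bounds $\int\mathsf e$ over each of these two paths from below by $\ell$ times its length in $T$, plus $2\Delta-O(\tau)$, with the same loss at a cut. This proves \eqref{step1}.

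\emph{Step 2: the interaction.} For each $X$ put $I'_X=I_T(\lambda|_{\hat X})-\sum_ZI_T(\lambda|_Z)$, where $Z$ ranges over the stubs of $X$. The pairs counted in different $I'_X$ are distinct, and none of them lies within one run. By \eqref{upper},
\[
\sI(E,E)\ge\sum_M\sI(M,M)+(1-o(1))\sum_XI'_X .
\]
Also $I'_X\le C\lambda(\hat X)$, by \eqref{upper} and the bound on $v_E$. Combining this with Step 1,
\begin{equation}\label{step2}
\sJ(E)-2L\ge\sum_M(\cR(M)-2\kappa)+2+\sum_X\big(|X|+I'_X-2\lambda(X)\big)-5\eta\rho-o(1)\Xi .
\end{equation}

\emph{Step 3: the stubs.} Let $\delta>0$, and suppose first that a stub $Z$ is a segment with Lebesgue measure. Then $|Z|+I_T(\lambda|_Z)-2\lambda(Z)\to-2\kappa$ as $S\to\infty$. If $Z$ follows $X$, then $f_\beta=1-e^{-\beta t}$ at distance $t$ from its far end. So
\[
\int_Z(f_\beta-1)^2=\frac{1-e^{-2\beta S}}{2\beta}.
\]
If $Z$ precedes $X$, then $f_\beta=1+g_\beta e^{-\beta t}$ at distance $t$ from $X$, for some number $g_\beta$. At the root $o$ of $\hat X$ we get
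\[
\frac{(f_\beta(o)-2)^2}{2\beta}+\int_Z(f_\beta-1)^2=\frac{1-2g_\beta e^{-\beta S}+g_\beta^2}{2\beta}\ge\frac{1-e^{-2\beta S}}{2\beta}.
\]
The $\omega$-integral of the last expression tends to $\kappa$ as $S\to\infty$. For an actual stub, which lies in a good window, $f_\beta$ differs from these functions by $O(\eta)$ on the arc. This is uniform in $g_\beta$ and in $\beta$ in compact subsets of $(0,\infty)$. The other values of $\beta$ contribute nonnegative terms.

So, for $S$ large and $\eta$ small, each stub contributes at least $\kappa-\delta$ to the squares in Lemma \ref{tree}(i) for $\hat X$. It also satisfies $|Z|+I_T(\lambda|_Z)-2\lambda(Z)\le-2\kappa+\delta$. There are $\rho+1$ pieces and $2\rho$ stubs. Hence
\[
\sum_X\big(|X|+I'_X-2\lambda(X)\big)\ge-4\kappa(\rho+1)+2\rho(3\kappa-2\delta)+\Xi=-4\kappa+2\kappa\rho-4\delta\rho+\Xi .
\]
Insert this in \eqref{step2} and use $\rho\le47\,\Xi$. If $\rho=0$, there are no stubs and no condition on $S$ or $\eta$ is needed.
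\end{proof}

\section{Existence and nonexistence of minimizers in $\HH^3$}\label{S6}
\subsection{Gluing}
We build competitors from \emph{blocks}. A block is a function on a Jordan domain, equal to its initial level on the boundary and to its final level on a smaller Jordan domain. Its body is the region between the initial level and the graph. There are two kinds.
\begin{itemize}
\item A run $M$ with cuts $a,a'$ gives the function equal to $\max(u,s(a))$ on $D(a)\setminus D(a')$ and to $s(a')$ on $D(a')$. Its graph contributes at most $Q(E;M)$ to $Q$. Its body consists of $M$ and an extra volume of at most $A(a')/2=o(m_0)$.
\item The \emph{tube} of length $L\ge0$ is the function $\min\{\log(\sqrt{\sigma/\pi}/|x|),L\ell\}$ on $\{|x|\le\sqrt{\sigma/\pi}\}$. Its sections have area $\sigma$, so its body has $\mu$-measure $L$. By \eqref{dir}, its graph contributes at most $\pi\ell L$ to $Q$.
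\end{itemize}
The area of a planar Jordan domain is at most its perimeter times its inradius \cite{Os}. By \eqref{cutnode}, the final domain of a block, at level $s_1$, therefore contains a disc $\{|x-x_0|\le r\}$ with $e^{s_1}r=\sqrt\sigma e^{-9\eta\ell}$. On this disc we insert the \emph{connector}
\[
s_1+2\min\{\log(r/|x-x_0|),\,t\},\qquad\text{where }e^{s_1+t}r=\sqrt\sigma\,\ell^{1/3}.
\]
It adds at most $4\pi t\le40\pi\eta\ell$ to $Q$, and $o(m_0)$ to the volume. It ends with a flat disc of radius $\sqrt\sigma\,\ell^{1/3}$ in the metric of its horosphere. Since cuts are narrow, an isometry $(x,s)\mapsto(e^{-c}x+x_1,s+c)$ places the initial domain of any block in this disc. We call this a \emph{junction}. The same profile with $e^{s_1}r=1$, closed by a flat face at level $s_1$, is a \emph{cap}. It adds at most $(2+o(1))\pi\ell$ to $Q$, and $o(m_0)$ to the volume.

A cut $a$ divides a component $E$ into its \emph{tail}, which consists of the points belonging to descendants of $a$, and its \emph{head}. As for runs, the head can be ended by a flat face $D(a)$ with extra volume $o(m_0)$, and the tail can be attached at a junction or to a cap. By \eqref{upper} and goodness,
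\begin{equation}\label{across}
\sI(\text{head},\text{tail})\ge\kappa_S-C_S\eta-o(1),\qquad\kappa_S=\int_0^S\!\!\int_0^SK(t+t')\,dt\,dt' .
\end{equation}

We also need an upper bound for interactions. For all sets $F,G$ of finite volume,
\begin{equation}\label{proj}
\sI(F,G)\le(1+o(1))\int_F\int_GK\Big(\frac{s-s'}\ell\Big)d\mu\,d\mu+o(1)(\mu(F)+\mu(G)).
\end{equation}
To see this, consider pairs with $s\le s'$. If $e^s|x-x'|\ge\sqrt\sigma e^{-\tau}$, then \eqref{dist} gives $d\ge s'-s+\ell-2\tau$. For fixed $(x',s')$, the other points $(x,s)$ fill an area of at most $\pi\sigma e^{-2\tau}$ on each horosphere. Since $d\ge|s-s'|$ and the kernel is locally integrable, their potential is at most $C+C\sigma e^{-2\tau}$. Finally $\gamma\sigma^2e^{-2\tau}\to0$.

\begin{lem}\label{glue}
Let $M_1,\dots,M_\rho$ be runs, taken from any components. Let $L\ge0$ and $\eps>0$, and put
\[
\Sigma=\sum\cR(M_i)+\eps\rho+(2+o(1))L,\qquad\bar\mu=L+\sum\mu(M_i).
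\]
If $S$ is large, then $\eta$ small, and then $\gamma$ small, the following hold.
\begin{itemize}
\item[(i)] There is a set $F$ with $\mu(F)\ge\bar\mu$ and $\sJ(F)\le\Sigma+3$. If $\rho=0$, the smallness of $\gamma$ is uniform in $\alpha\in(2,\alpha_1]$.
\item[(ii)] If a component $E$ has a good window and $N\le2000$, there is a set $F$ with $\mu(F)\ge\mu(E)+\bar\mu$ and $\sJ(F)\le\sJ(E)+\Sigma+\eps$.
\end{itemize}
\end{lem}
\begin{proof}
For (i), join a cap, the tube of length $L$, and $M_1,\dots,M_\rho$, in this order. For (ii), join the head of $E$ at the cut $a$ of the good window, the tube, $M_1,\dots,M_\rho$, and the tail. The contributions to $Q$ were listed above. It remains to estimate the interaction.

Give each point of $F$ the \emph{position} $t=s/\ell$, with one exception. If a point $(x,s)$ of the head is not assigned to the window, let $s_*$ be the level of the last common ancestor of $a$ and its node, and put $t=(2s_*-s)/\ell$. We claim that
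\begin{equation}\label{pos}
d/\ell\ge|t-t'|-1\qquad\text{for all pairs with at most one point in the head.}
\end{equation}
Only the exceptional points need an argument. The other point $(x',s')$ then has $x'\in D(a)$ and $s'\ge s(a)$. If $s\le s_*+1$, use $d\ge s'-s$. Otherwise $x\notin D(a)$, and $\operatorname{dist}(x,\partial D(a))\ge e^{-s_*-1}$. Indeed, if $x''\in\partial D(a)$ were closer to $x$, the geodesic from $(x,s_*+1)$ to $(x'',s_*+1)$ would stay at levels at least $s_*+1-\log2$. It lies in $\overline E$ by convexity, and this contradicts the definition of $s_*$. Now \eqref{dist} gives \eqref{pos}.

By Lemma \ref{local}(ii), each unit interval of positions carries $\mu$-measure at most $C$. For the head and the tail this uses the bound on $N$. No part extends more than $3$ units past the junction at which it ends. By \eqref{bath} and Proposition \ref{apriori}, it follows that $\sI(F,G)\le C\mu(G)$ for all $G$. So each of the extra volumes changes the interaction by $o(1)$, and we ignore them.

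Consider the pairs separated by a given junction. By \eqref{pos}, those with a point farther than $S$ from the junction contribute at most $C_\alpha S^{2-\alpha}$. For the other pairs we use \eqref{proj}. Within distance $S$ of its end, the distribution of positions in a run, a head or a tail differs from Lebesgue measure by at most $C\eta$ on every interval. In the tube it is exactly Lebesgue measure. The gaps created by the connectors only decrease $K$. Hence, up to an error $C_\alpha S^{2-\alpha}+C_S\eta+o(1)$ for each junction, we may compute with Lebesgue measure on the line and the kernel $K$.

In (i), the tube contributes at most $(1+o(1))L$. The ordered pairs separated by the junction preceding $M_i$ contribute at most $2\kappa$ plus the error. This proves (i).

In (ii), the same bound $2\kappa$ applies to the junction following each $M_i$. The pairs not yet counted, and not lying within one run or within the head or the tail, lie in the union of the head, the tube and the next part. For Lebesgue measure they contribute at most
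\[
\iint_{\R^2\setminus((-\infty,0)^2\cup(L,\infty)^2)}K(t-t')\,dt\,dt'=L+2\kappa .
\]
By \eqref{across}, the self-interactions of the head and the tail add up to at most $\sI(E,E)-2\kappa_S+C_S\eta+o(1)$. Since $\kappa_S\to\kappa$, this proves (ii).
\end{proof}

\subsection{Proof of Theorem \ref{C}(i)}
For $\alpha\ge2.98$ we have $4\kappa-2\le\frac2{49}<0.95\cdot\frac7{162}$. Take $\eps=10^{-4}$, and choose $S$, $\eta$ and $\gamma$ so that Proposition \ref{lower} and Lemma \ref{glue} apply. By \eqref{Xi}, we may also assume that the term $o(1)L$ in Lemma \ref{glue} is at most $\eps\,\Xi$ for every component.

Let $E_1,\dots,E_k$ be a generalized minimizer of volume $m\ge m_0$. Let $\Sigma_i$ be the quantity $\Sigma$ formed with the runs of $E_i$ and its number $L=L_i$. By \eqref{Xi} and \eqref{LB},
\begin{equation}\label{key}
\sJ(E_i)\ge\Sigma_i+(0.05-49\eps)\,\Xi_i\ge\Sigma_i+0.04\,\Xi_i .
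\end{equation}
Apply Lemma \ref{glue}(i) to all runs of all components, with $L=\sum L_i$. The resulting set has volume at least $m$, and $\cJ$ is nondecreasing. So $\sum\sJ(E_i)\le\sum\Sigma_i+3$, and \eqref{key} gives $\sum\Xi_i\le75$. By \eqref{Xi}, every component has $N\le2000$, and $\sum L_i\le75\,C(S,\eta)$.

Now let $m>75\,C(S,\eta)m_0$. Then some component, say $E_1$, has a run and hence a good window. Suppose $k\ge2$. Apply Lemma \ref{glue}(ii) to $E_1$, the runs of $E_2$ and $L=L_2$. We obtain a set $F$ with $|F|\ge|E_1|+|E_2|$ and
\[
\sJ(F)\le\sJ(E_1)+\sJ(E_2)-0.04\,\Xi_2+\eps<\sJ(E_1)+\sJ(E_2),
\]
because $\Xi_2\ge7/162$. Replacing $E_1,E_2$ by $F$ contradicts Lemma \ref{scal}. Hence $k=1$, and $E_1$ is a minimizer.

Every minimizer of this volume is strictly convex by Lemma \ref{convex}. For large $m$ it is not a ball, because its volume grows only polynomially with the radius, by Proposition \ref{apriori}. \qed

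\subsection{Proof of Theorem \ref{C}(ii)}
Since $\kappa>1$ for $\alpha<5/2$, we can fix $S$ and $\delta>0$ with $\kappa_S\ge1+\delta$ for all $\alpha\in[2,\alpha_1]$. Let $E$ be a minimizer with $m\ge m_0$, and suppose that it has a good window. End the head with a flat face, and attach the tail to a cap. By \eqref{across}, the two resulting sets have total energy at most
\[
\sJ(E)+2-2\kappa_S+C_S\eta+o(1)<\sJ(E),
\]
provided $\eta$ and $\gamma$ are small in terms of $\alpha_1$. This contradicts \eqref{min}.

So there are no runs, and $L=\mu(E)$. Proposition \ref{lower} with $\eps=1/2$ and Lemma \ref{glue}(i) give $2-4\kappa+\Xi/2\le3+o(1)L$. Since $L\le C(S,\eta)\,\Xi$, we obtain $\Xi\le4(4\kappa+1)$ for $\gamma\le\gamma_0(\alpha_1)$. This bounds $L$, and hence $m$. \qed

\section{Nonexistence of minimizers for $\alpha<2+\eps_n$}\label{S7}
We use the Crofton formulas in $\HH^n$ \cite{Sa}. There is an invariant measure $d\Pi$ on the totally geodesic hyperplanes such that those separating $y$ from $y'$ have measure $d(y,y')$. It satisfies $\int\mathcal H^{n-1}(F\cap\Pi)\,d\Pi=c_n|F|$ for every measurable $F$.

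\begin{proof}[Proof of Theorem \ref{A}]
Fix $\gamma_0>0$ and let $\gamma\ge\gamma_0$. Constants may now depend on $\gamma_0$, but not on $\gamma$. Put $r_0=\gamma^{-1/(n+1-\alpha)}\le C$. Then $J(B_{r_0})\le C|B_{r_0}|/r_0$. So for $m\ge|B_{r_0}|$ we may take $\Lambda=C/r_0$.

Let $E$ be a minimizer of such a volume. Almost every hyperplane $\Pi$ divides $E$ into two parts $E^\pm$ for which \eqref{min} gives $\gamma I(E^+,E^-)\le\mathcal H^{n-1}(E\cap\Pi)$. Integrating over $\Pi$,
\begin{equation}\label{crofton}
\gamma\int_E\int_Ed(y,y')^{1-\alpha}\le2c_nm .
\end{equation}
Let $k$ be the integer part of $\diam(\spt E)/(4r_0)$, and let $y\in\spt E$. By connectedness, $\spt E$ contains a point at distance $2jr_0$ from $y$ for each $1\le j\le k$. The balls of radius $r_0$ about these points are disjoint. By Lemma \ref{dens},
\[
\int_Ed(y,y')^{1-\alpha}dV(y')\ge c\,r_0^{n+1-\alpha}\sum_{j=1}^kj^{1-\alpha}.
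\]
With \eqref{crofton}, this gives $\sum_{j=1}^kj^{1-\alpha}\le C_2$. If $\alpha\le2$, this bounds $k$, hence the diameter of $E$, hence $m$. Since $\gamma_0$ is arbitrary, the theorem holds for $\alpha\le2$.

By Theorems \ref{B} and \ref{C}(ii), there is $\gamma_0=\gamma_0(n)$ such that the conclusion holds for $2<\alpha\le9/4$ and $\gamma\le\gamma_0$. For this $\gamma_0$ and $\alpha\in[2,9/4]$, the constant $C_2$ depends only on $n$. Put $\eps_n=\min\{1/4,1/C_2\}$. If $2<\alpha<2+\eps_n$, then $\sum_{j\ge1}j^{1-\alpha}>1/(\alpha-2)>C_2$. So $k$ and $m$ are bounded for $\gamma\ge\gamma_0$ as well.
\end{proof}

\end{document}
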